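\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
Wigman proved that the nodal length of a Gaussian spherical harmonic of degree $n$ has variance $\frac1{32}\log n+O(1)$. We determine this variance up to an exponentially small error. It has a complete expansion in the terms $m^{-2k}\log m$ and $m^{-2k}$, where $m=n+\frac12$. We compute the second logarithmic coefficient and the large order asymptotics of the logarithmic coefficients. These show that the expansion diverges and that our factorial bound for the remainder is of the right order. An expansion of the same form holds on every sphere of even dimension, whereas in odd dimensions the variance is given exactly by a convergent power series.

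We also evaluate the variance of all square integrable linear statistics of the nodal lines, uniformly in the test function. The logarithmic law holds down to H\"older exponent $1/4$ and up to boundary dimension $3/2$, and both thresholds are sharp.
\end{abstract}

\title[The nodal length variance to all orders]{The variance of the nodal length of random spherical harmonics to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The nodal set of a Laplace eigenfunction is the set where it vanishes. On a compact real analytic Riemannian manifold its hypersurface measure is comparable to the square root of the eigenvalue, as conjectured by Yau and proved by Donnelly and Fefferman \cite{DF}. Much finer questions can be asked on the round sphere, where the eigenspaces are large and an eigenfunction can be drawn at random.

\subsection{Spherical harmonics}

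Let $\sph^d$ be the unit sphere of dimension $d\ge2$. For an integer $n\ge1$ put
\[
\nu=\frac{d-1}2,\qquad m=n+\nu,\qquad E=n(n+d-1)=m^2-\nu^2 .
\]
The solutions of $\Delta f+Ef=0$ on $\sph^d$ are the spherical harmonics of degree $n$.

\subsection{Random model}

Let $f_n$ be a standard Gaussian vector in this eigenspace, with respect to the $L^2$ inner product, rescaled so that $\E f_n(x)^2=1$ for all $x$. Its law is invariant under rotations. We write $\Z(f_n)$ for the $(d-1)$-dimensional volume of $f_n^{-1}(0)$. For $d=2$ this is the nodal length.

\subsection{Some conventions}

The symbols $O(\cdot)$ and $\ll$ have the same meaning. The constant $C$ may change from line to line, and all constants may depend on $d$. We write $|\Omega|$ for the measure of a set $\Omega$, and we put
\[
h=\frac1m,\qquad \beta_j=4^{-j}\binom{2j}{j},\qquad \log_+t=\max(\log t,0).
\]

\subsection{Nodal length and related results}

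B\'erard \cite{Berard} showed that $\E\Z(f_n)$ is a constant multiple of $\sqrt E$. Berry \cite{Berry} found that for planar random waves a cancellation makes the variance logarithmic in the energy. On $\sph^2$, Wigman \cite[Theorem 1.1]{W2} proved that
\begin{equation}\label{eq:wigman}
\var\Z(f_n)=\frac1{32}\log n+O(1).
\end{equation}

Marinucci, Rossi and Wigman \cite{MRW} showed that the leading term comes from the fourth Wiener chaos and deduced a central limit theorem. Analogous results were obtained by Todino \cite{Tod} for shrinking caps and by Nourdin, Peccati and Rossi \cite{NPR} in the plane. For $d\ge3$, Marinucci, Rossi and Todino \cite{MRT} proved that $\var\Z(f_n)=O(n^{2-d})$, and Gass \cite{Gass} found the order of the variance for Euclidean waves. See \cite{ST} for general manifolds and for a recent account of the subject. We know of no published refinement of the error term in \eqref{eq:wigman}.

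Our principal result replaces that error term by an exponentially small one.

\begin{theorem}\label{thm:main}
Let $d=2$, so that $m=n+\frac12$. There are real numbers $a_k,b_k$ and a constant $C$ such that, for all $n,N\ge1$,
\begin{equation}\label{eq:main}
\bigg|\var\Z(f_n)-\sum_{k=0}^{N-1}\frac{a_k\log m+b_k}{m^{2k}}\bigg|\le C^N(2N)!\,\frac{\log m}{m^{2N}}.
\end{equation}
Here
\[
a_0=\frac1{32},\qquad a_1=\Big(\frac{207}{256\pi}\Big)^2-\frac{43}{256}=-0.1017\ldots,
\]
and $b_0$ is given by \eqref{eq:b0}.
\end{theorem}

In particular,
\[
\var\Z(f_n)=\frac1{32}\log\Big(n+\frac12\Big)+b_0+a_1\frac{\log n}{n^2}+O\Big(\frac1{n^2}\Big).
\]
If $\epsilon>0$ is small and $N=\lfloor\epsilon n\rfloor$, the right side of \eqref{eq:main} is $O(e^{-\epsilon n})$. The next theorem shows that the series diverges, and that the factor $C^N(2N)!$ is optimal up to the value of $C$.

\begin{theorem}\label{thm:growth}
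As $k\to\infty$, the coefficients in Theorem \ref{thm:main} satisfy
\[
a_k=(-1)^k\frac{3}{2\pi^2}\,\frac{(2k-1)!}{(2\pi)^{2k}}\,\big(\log k+O(1)\big).
\]
\end{theorem}

In higher dimensions the answer depends on the parity of $d$.

\begin{theorem}\label{thm:dim}
Let $d\ge3$.
\begin{enumerate}
\item If $d$ is odd, there is a function $B$, holomorphic near $0$, such that for all large $n$
\[
\var\Z(f_n)=m^{2-d}B(m^{-2}).
\]
\item If $d$ is even, then \eqref{eq:main} holds for $m^{d-2}\var\Z(f_n)$, with coefficients depending on $d$. They satisfy $a_k=0$ for $k<\frac d2-1$, and
\begin{equation}\label{eq:firstlog}
a_{d/2-1}=\binom{d-2}{d/2-1}\frac{\pi^{d-2}(d-1)!\,(d-1)^2}{d(d+2)^2}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus Berry's logarithm is present in every even dimension, at the order $n^{4-2d}\log n$, and in no odd dimension.

\subsection{Linear statistics}

Let $d=2$. For a real Borel function $\varphi\in L^2(\sph^2)$, let $\Z^\varphi(f_n)$ be the integral of $\varphi$ over the nodal lines with respect to arc length. By Section \ref{sec:KR}, this random variable is square integrable, and almost surely it is unaffected by changing $\varphi$ on a null set. Let $\varphi_L$ be the projection of $\varphi$ onto the harmonics of degree $L$, and put
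\[
c(\varphi)=\frac1{128\pi}\sum_{L\text{ even}}\|\varphi_L\|_2^2,\qquad
\res_n(\varphi)=\sqrt{\frac{\pi n}{8}}\sum_{0\le j\le n/2}\beta_j\|\varphi_{2n-2j}\|_2^2 .
\]
Wigman \cite{W2} proved that $\var\Z^\varphi(f_n)=c(\varphi)\log n+O_\varphi(1)$ when $\varphi$ is bounded and of bounded variation. The following result needs no regularity, and in its first part $\varphi$ may depend on $n$.

\begin{theorem}\label{thm:lin}
For all large $n$ and all $\varphi\in L^2(\sph^2)$,
\begin{equation}\label{eq:lin}
\var\Z^\varphi(f_n)=\frac1{128\pi}\sum_{L\text{ even}}\log_+\Big(\frac n{L+1}\Big)\|\varphi_L\|_2^2+\res_n(\varphi)+O(\|\varphi\|_2^2),
\end{equation}
with an absolute implied constant. If $\varphi$ is fixed and $\sum_L\log(L+2)\|\varphi_L\|_2^2<\infty$, then
\begin{equation}\label{eq:lin2}
\var\Z^\varphi(f_n)=\frac1{128\pi}\sum_{L\text{ even}}\Big(\log n+32b_0-\sum_{i=1}^L\frac1i\Big)\|\varphi_L\|_2^2+\res_n(\varphi)+o(1).
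\end{equation}
\end{theorem}

\begin{corollary}\label{cor:lin}
Let $0<\delta\le1$. The implied constants below may depend on the test function.
\begin{enumerate}
\item For every $\varphi\in L^2$ we have $\var\Z^\varphi(f_n)=(c(\varphi)+o(1))\log n+\res_n(\varphi)$. Moreover, $\res_n(\varphi)\to0$ along a sequence of density one.
\item If $\varphi$ is H\"older continuous of exponent $\delta$, then
\[
\var\Z^\varphi(f_n)=c(\varphi)\log n+O(1+n^{1/2-2\delta}).
\]
For each $\delta<\frac14$ there is such a function for which the variance is $\gg n^{1/2-2\delta}$ infinitely often.
\item Let $\Omega$ be a Borel set such that the $\epsilon$-neighbourhood of $\partial\Omega$ has area $O(\epsilon^\delta)$. Then the nodal length in $\Omega$ has variance
\[
\frac{|\Omega|+|\Omega\cap(-\Omega)|}{256\pi}\log n+O(1+n^{1/2-\delta}).
\]
For each $\delta<\frac12$ there is such a Jordan domain for which the variance is $\gg n^{1/2-\delta}/\log n$ infinitely often.
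\end{enumerate}
\end{corollary}

\subsection{Discussion}

\subsubsection{The range of Berry's cancellation}
The term $\res_n(\varphi)$ comes from the second Wiener chaos, which vanishes for the total length. It measures the resonance of $\varphi$ with twice the frequency of $f_n$. By Corollary \ref{cor:lin}, the logarithmic law holds precisely when $\res_n(\varphi)=o(\log n)$. This covers every domain whose boundary has finite upper Minkowski content in dimension $3/2$, for example a snowflake of Koch type. The law can fail in each larger dimension.

\subsubsection{What remains open}
The constant $b_0$ involves the whole two-point function of the planar wave, and we have no closed form for it. We expect the expansion to diverge in every even dimension, but we prove this only for $d=2$.

\subsection{On the proofs of the main results}

As in \cite{Berry,W2}, we start from the Kac--Rice formula. We remove the quadratic part of the two-point function, whose integral vanishes by Green's formula; this observation comes from the chaos approach \cite{MPRW,NPR,MRW}. We then write the covariance exactly as a sum of two travelling waves, in the manner of Stieltjes (see \cite[Chapter 8]{Sz}). This splits the two-point function into parts of positive, negative and zero frequency.

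The first two parts are integrated along vertical rays in the complex plane, where they decay exponentially. Their contributions from the equator cancel. After a truncation, the third part is a power series in $1/\sin\theta$, where $\theta$ is the distance between the points, and it can be integrated explicitly. The truncation costs an exponentially small error and makes everything except $\log m$ holomorphic in $m^{-2}$.

For Theorem \ref{thm:growth} we continue the coefficient of $\log m$ to imaginary $m$ and compute its exponentially small imaginary part. We then use a dispersion relation, as Bender and Wu \cite{BW} did for the anharmonic oscillator.

\subsection{Plan of the paper}

Section \ref{sec:formula} gives the integral formula. Section \ref{sec:asymp} establishes the expansions, and Section \ref{sec:coef} computes their first coefficients, which completes the proofs of Theorems \ref{thm:main} and \ref{thm:dim}. Theorem \ref{thm:growth} is proved in Section \ref{sec:growth}, and the results on linear statistics in Section \ref{sec:lin}. Appendix \ref{app} treats the covariance matrix.

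\section{An integral formula for the variance}\label{sec:formula}

\subsection{Covariance function}

If $x,y$ are at distance $\theta$, then $\E f_n(x)f_n(y)=r(\theta)=C_n^{(\nu)}(\cos\theta)/C_n^{(\nu)}(1)$, where $C_n^{(\nu)}$ is the Gegenbauer polynomial. For $d=2$ this is $P_n(\cos\theta)$. Put $\lambda=E/d$. The vector $X=(X_0,X')=(f_n,\nabla f_n/\sqrt\lambda)$ is standard Gaussian at each point. Take a parallel frame along the geodesic from $x$ to $y$, with first vector tangent to it. The matrix $\E[X(x)X(y)^t]$ is then
\[
M=\begin{pmatrix}r&p\\-p&q\end{pmatrix}\oplus cI_{d-1},\qquad
p=\frac{r'}{\sqrt\lambda},\quad q=-\frac{r''}\lambda,\quad c=-\frac{r'}{\lambda\sin\theta}.
\]

\subsection{Kac--Rice formula}\label{sec:KR}

Define
\[
F(r,p,q,c)=\frac{\E\big[|X'(x)|\,|X'(y)|\ \big|\ X_0(x)=X_0(y)=0\big]}{2\pi\sqrt{1-r^2}},\qquad
F_0=F(0)=\frac{\Gamma(\frac{d+1}2)^2}{\pi\Gamma(\frac d2)^2}.
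\]
The Kac--Rice formula (\cite[Chapter 6]{AW}, and \cite{W1} for this model) states that the first and second moment measures of the nodal volume have densities $\sqrt{\lambda F_0}$ and $\lambda F$. The second density is an integrable convolution kernel. Hence, for every $\varphi\in L^2$,
\begin{equation}\label{eq:KR}
\var\Z^\varphi(f_n)=\lambda\iint\varphi(x)\varphi(y)(F-F_0)\,dx\,dy .
\end{equation}
Appendix \ref{app} shows that $F$ is holomorphic near $0\in\mathbb C^4$, even in $p$, even in $c$, and invariant under $(r,q)\mapsto(-r,-q)$. We write $F=F_0+F_2+F_4+\cdots$ for its expansion in homogeneous polynomials.

\subsection{Removing the quadratic term}

The convolution of $\delta_0(X_0)|X'|$ with the standard Gaussian density is $\sqrt{F_0}\,T(X)$. By the formula for the mean of a noncentral chi variable,
\begin{equation}\label{eq:T}
T(X)=e^{-X_0^2/2}\,{}_1F_1\big(-\tfrac12;\tfrac d2;-\tfrac12|X'|^2\big)=1+T_2(X)+T_4(X)+\cdots,
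\end{equation}
with $T_k$ homogeneous of degree $k$. Differentiating the joint density of $X(x),X(y)$ with respect to $M_{ij}$ is the same as differentiating it in the $i$th coordinate of the first vector and the $j$th coordinate of the second. Therefore
\begin{equation}\label{eq:Fk}
F_k=F_0\,T_k(M\partial)T_k=F_0\,\E\big[{:}T_k(X(x)){:}\ {:}T_k(X(y)){:}\big],
\end{equation}
where the colons denote Wick ordering. These are the covariances of the usual chaotic components; compare \cite{MRT}.

We have $T_2(X)=\frac12(|\nabla f_n|^2/E-f_n^2)=\Delta(f_n^2)/(4E)$. The covariance function of $f_n^2$ is $2r^2$, so
\begin{equation}\label{eq:F2}
F_2=\frac{F_0}{8E^2}\Delta^2(r^2).
\end{equation}
In particular $F_2$ has integral zero over the sphere. We put
\[
\Phi=F-F_0-F_2 .
\]

\subsection{Scaling the integral formula}

Let $\psi=m\theta$, and denote $d/d\psi$ by a dot. Put
\[
S=\frac{\sin h\psi}h,\quad s=\frac1S,\quad \tau=\frac{\dot S}S=h\cot h\psi,\quad
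\lambda_h=\frac{1-\nu^2h^2}d,\quad g=-\frac{\dot r}{\lambda_h}.
\]
The functions $S,\tau,\lambda_h$ are even in $h$, and $s^2=\tau^2+h^2$. The differential equation of $r$ gives
\[
p=-\sqrt{\lambda_h}\,g,\qquad q=d\,r-(d-1)\tau g,\qquad c=sg .
\]
Since $\Phi$ is even in $p$ and in $c$, we can write $\Phi=\tilde\Phi(r,g,\tau,h)$. The function $\tilde\Phi$ is bounded and holomorphic for small $r,g$ and $|\tau|,|h|\le1$. It is even in $h$, it contains only terms of even degree at least four in $(r,g)$, and
\begin{equation}\label{eq:refl}
\tilde\Phi(r,-g,-\tau,h)=\tilde\Phi(r,g,\tau,h).
\end{equation}

The two-point function is symmetric under $\theta\mapsto\pi-\theta$. With $V_d=2|\sph^d||\sph^{d-1}|$, equations \eqref{eq:KR} and \eqref{eq:F2} therefore give
\begin{equation}\label{eq:In}
\var\Z(f_n)=V_d\lambda_h\,m^{2-d}I_n,\qquad I_n=\int_0^{\pi m/2}\Phi\,S^{d-1}\,d\psi .
\end{equation}
Here $V_d=2^{d+2}\pi^d/(d-1)!$. For $d=2$ we have $V_2\lambda_h=8\pi^2(1-h^2/4)$.

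\section{Asymptotics for the variance}\label{sec:asymp}

\subsection{Asymptotics for $I_n$}\label{sec:tele}

\begin{proposition}[Key Proposition]\label{prop:key}
There is an integer $U_0$ with the following property. For each integer $U\ge U_0$ there are even holomorphic functions $A_U,B_U$ on the disc $|h|\le1/(32U)$ such that
\begin{equation}\label{eq:key1}
I_n=A_U(h)\log m+B_U(h)+O(e^{-U/2}\log m)\qquad\text{whenever }m\ge32U.
\end{equation}
For $U>U_0$ they satisfy, on that disc,
\begin{equation}\label{eq:key2}
|A_U-A_{U-1}|+|B_U-B_{U-1}|\ll e^{-U/3}.
\end{equation}
The implied constants do not depend on $U$.
\end{proposition}

\begin{proof}[Proof of \eqref{eq:main} for $m^{d-2}\var\Z(f_n)$, assuming Proposition \ref{prop:key}]
Set $A_{U_0-1}=0$ and write
\[
W_U(h)=V_d\lambda_h(A_U-A_{U-1})=\sum_kw_{U,k}h^{2k}.
\]
Cauchy's inequality gives $w_{U,k}\ll e^{-U/3}(32U)^{2k}$. Define $a_k=\sum_Uw_{U,k}$. Since $U^{2k}\le6^{2k}(2k)!\,e^{U/6}$, we have $a_k\ll C^k(2k)!$.

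Let $m$ be large and $U_*=\lfloor m/64\rfloor$. For $U\le U_*$, the terms of $W_U(h)$ with $k\ge N$ have sum $O(e^{-U/3}(32Uh)^{2N})$. For $U>U_*$ we have $32Uh>\frac12$, so the terms with $k<N$ have sum $O(e^{-U/3}(64Uh)^{2N})$. Summing over $U$, we obtain
\begin{equation}\label{eq:tele}
\Big|V_d\lambda_hA_{U_*}(h)-\sum_{k<N}a_kh^{2k}\Big|\le C^N(2N)!\,h^{2N}.
\end{equation}
The same argument applied to $B_U$ defines $b_k$. Also $e^{-U_*/2}\ll(2N)!\,(128h)^{2N}$. Thus \eqref{eq:In} and \eqref{eq:key1} give the claim for large $n$. The finitely many remaining $n$ are covered by increasing $C$. The coefficients are real because an asymptotic expansion is unique.
\end{proof}

We now prove the proposition. We choose a large constant $R$, and then a large $U_0>R$.

\subsection{The contribution of short distances}

The Dirichlet--Mehler formula \cite[18.10.1]{DLMF} reads
\begin{equation}\label{eq:mehler}
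r=\kappa_\nu S(\psi)^{1-2\nu}\int_{-\psi}^{\psi}e^{it}\Big(4S\big(\tfrac{\psi+t}2\big)S\big(\tfrac{\psi-t}2\big)\Big)^{\nu-1}dt,
\qquad\kappa_\nu=\frac{\Gamma(\nu+\frac12)}{\sqrt\pi\,\Gamma(\nu)}.
\end{equation}
By the rule for differentiating Gegenbauer polynomials, $g/S$ is given by the same formula with $\nu+1$ in place of $\nu$ and with the same $h$. Substituting $t=\psi t'$ shows that \eqref{eq:mehler} defines a holomorphic function of $(\psi,h)$ for $|h\psi|<1$, even in each variable.

\begin{lemma}\label{lem:near}
For each $R$ there is $h_0>0$ such that $\Phi S^{d-1}$ extends to a bounded function on $\{0<\psi\le R,\ |h|\le h_0\}$ which is even and holomorphic in $h$. In particular $I^{\rm near}(h)=\int_0^R\Phi S^{d-1}d\psi$ is even and holomorphic near $h=0$.
\end{lemma}

The proof is in Appendix \ref{app}.

\subsection{Decomposition of the two-point function}

Move the path in \eqref{eq:mehler} to the rays $t=\pm\psi+iu$, $u>0$. This is legitimate for large $m$: both factors $S(\frac{\psi\pm t}2)$ have positive real part between the rays, and the integrand decays exponentially. Put
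\[
z=e^{i(\psi-\pi\nu/2)},\qquad \sigma=\frac{\sinh(hu/2)}h .
\]
We have $S(\mp iu/2)=\mp i\sigma$ and
\begin{equation}\label{eq:ratio}
\frac{S(\psi\pm iu/2)}{S(\psi)}=\cosh\frac{hu}2\pm i\tau\sigma .
\end{equation}
We obtain
\begin{equation}\label{eq:waves}
r=s^\nu\big(z\alpha_\nu^++z^{-1}\alpha_\nu^-\big),\qquad
g=s^\nu\big(-iz\alpha_{\nu+1}^++iz^{-1}\alpha_{\nu+1}^-\big),
\end{equation}
where
\begin{equation}\label{eq:alpha}
\alpha^\pm_\nu=\alpha_\nu(\pm\tau,h)=\kappa_\nu\int_0^\infty e^{-u}(4\sigma)^{\nu-1}\Big(\cosh\frac{hu}2\pm i\tau\sigma\Big)^{\nu-1}du .
\end{equation}
The branches are chosen by continuity from $u=0$.

A subscript $U$ will mean that all four integrals $\alpha^\pm_\nu,\alpha^\pm_{\nu+1}$ are restricted to $0<u<U$, where $U\ge U_0$. We use them in three regimes:
\begin{itemize}
\item[(I)] $h=1/m>0$ and $R\le\Re\psi\le\pi m-R$; here $U=\infty$ is allowed;
\item[(II)] $h$ is complex, $|h|\le1/(32U)$, $\Re\psi\ge R$ and $|\psi|\le8U$;
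\item[(III)] $\tau$ and $h$ are independent complex variables with $|\tau|,|h|\le1/U$.
\end{itemize}

\begin{lemma}\label{lem:amp}
Let $R$ be large. In (I) and (II) we have $|s|,|\tau|\le2/R$. In all three regimes the four integrands are $O(u^{-1/2}e^{-u/2})$ for $0<u<U$, with a constant independent of $R$ and $U$.
\end{lemma}

\begin{proof}
For $0<\Re\theta<\pi$, both $|\cot\theta|$ and $1/|\sin\theta|$ are at most $1/\sin\Re\theta$. This gives the first claim in (I), on the whole vertical line through $\psi$. In (II), every point $\psi'$ of the segment $[\psi-iU/2,\psi+iU/2]$ satisfies $|h\psi'|\le\frac12$. Hence $|s(\psi')|,|\tau(\psi')|\le2/|\psi'|\le2/R$.

Since $\tau=\dot S/S$, in both regimes the logarithm of \eqref{eq:ratio} has modulus at most $u/R$. In (III), the right side of \eqref{eq:ratio} differs from $1$ by at most $e^{1/2}-1<1$. Finally, $1\le2\sigma/u\le e^{hu/2}\le e^{u/R}$ in (I), while $|2\sigma/u-1|\le\frac12$ in (II) and (III). The bound follows because $\nu\ge\frac12$.
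\end{proof}

Define coefficients $H_{jk}$ by
\[
\tilde\Phi\big(\xi\alpha_\nu^++\eta\alpha_\nu^-,\ -i\xi\alpha_{\nu+1}^++i\eta\alpha_{\nu+1}^-,\ \tau,\ h\big)=\sum_{j,k}H_{jk}(\tau,h)\,\xi^j\eta^k .
\]
They vanish unless $j+k$ is even and at least $4$. They are even in $h$, and \eqref{eq:refl} gives
\begin{equation}\label{eq:Hsym}
H_{jk}(-\tau,h)=H_{kj}(\tau,h).
\end{equation}
The truncated coefficients $H_{jk,U}$ have the same properties and are holomorphic in (II) and (III). By Lemma \ref{lem:amp} and Cauchy's inequality,
\begin{equation}\label{eq:Hbound}
|H_{jk,U}|\le C^{j+k},\qquad |H_{jk,U}-H_{jk,U-1}|\le C^{j+k}e^{-U/2},
\end{equation}
with $C$ independent of $R$ and $U$. In (I) the second bound also holds for $H_{jk}-H_{jk,U}$.

Put
\[
D^\pm=\sum_{\pm(j-k)>0}H_{jk}\,s^{\nu(j+k-2)}z^{j-k},\qquad D^0=\sum_{j\ge2}H_{jj}\,s^{(d-1)(j-1)} .
\]
For large $R$ these series converge, the first for $\pm\Im\psi\ge0$, and
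\begin{equation}\label{eq:Dbound}
D^\pm\ll|s|^{d-1}e^{-2|\Im\psi|},\qquad D^0\ll|s|^{d-1}.
\end{equation}
The truncated series obey the same bounds. The differences corresponding to those in \eqref{eq:Hbound} obey them with an extra factor $e^{-U/2}$. By \eqref{eq:waves},
\[
\Phi S^{d-1}=D^++D^-+D^0\qquad\text{for }R\le\psi\le\pi m-R .
\]

\begin{lemma}\label{lem:contour}
For large $n$,
\begin{equation}\label{eq:contour}
I_n=I^{\rm near}(h)+\sum_\pm\int_R^{R\pm i\infty}D^\pm\,d\psi+\int_R^{\pi m/2}D^0\,d\psi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Dbound}, the integral of $D^\pm$ over $[R,\pi m/2]$ equals its integral over the vertical ray from $R$ minus its integral over the vertical ray from $\pi m/2$. The reflection $\psi\mapsto\pi m-\psi$ fixes $s$, changes the sign of $\tau$, and replaces $z$ by $(-1)^nz^{-1}$. So \eqref{eq:Hsym} gives $D^+(\pi m-\psi)=D^-(\psi)$. The two rays from $\pi m/2$ have opposite directions, and their contributions cancel.
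\end{proof}

\subsection{Concluding the proof of Proposition \ref{prop:key}}

For any real $h=1/m\in(0,1/(32U)]$ put
\[
J_U(h)=I^{\rm near}(h)+\sum_\pm\int_R^{R\pm iU}D_U^\pm\,d\psi+\int_R^{8U}D^0_U\,d\psi+\int_{8U}^{\pi m/2}D^0_U\,d\psi .
\]
When $m=n+\nu$, Lemma \ref{lem:contour} and the bounds above give $I_n=J_U(h)+O(e^{-U/2}\log m)$. By Lemma \ref{lem:near} and regime (II), all terms of $J_U$ except the last are even and holomorphic for $|h|\le1/(32U)$.

For the last term we use regime (III). By \eqref{eq:Hsym}, $H_{jj,U}$ is a holomorphic function of $h^2$ and $\tau^2=s^2-h^2$. Thus $D^0_U$ is bounded and holomorphic for $|s|,|h|\le1/(2U)$, and
\begin{equation}\label{eq:gamma}
D^0_U=\sum_{l\ge d-1}\gamma_{l,U}(h)s^l,\qquad
\gamma_{l,U}\ll(2U)^l,\qquad\gamma_{l,U}-\gamma_{l,U-1}\ll e^{-U/2}(2U)^l .
\end{equation}
The functions $\gamma_{l,U}$ are even.

Let $S_1=S(\psi_1)$, where $0<\psi_1<\pi m/2$. Substitute $t=\sin h\psi$ and expand $(1-t^2)^{-1/2}=\sum\beta_it^{2i}$. This gives
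\begin{equation}\label{eq:power}
\begin{split}
\int_{\psi_1}^{\pi m/2}s^l\,d\psi&=h^{l-1}\int_{hS_1}^1\frac{dt}{t^l\sqrt{1-t^2}}\\
&=h^{l-1}\Big(\beta_{(l-1)/2}\log\frac m{S_1}+e_l\Big)-\sum_{2i\ne l-1}\frac{\beta_i\,h^{2i}S_1^{2i+1-l}}{2i+1-l}.
\end{split}
\end{equation}
Here $e_l=\sum_{2i\ne l-1}\beta_i/(2i+1-l)\ll l$, and the logarithmic term is absent for even $l$.

For even $l\ge2$ we also have $e_l=0$. Indeed, $\int_\theta^{\pi/2}(\sin\vartheta)^{-l}d\vartheta$ is then an odd polynomial in $\cot\theta$, so its Laurent series in $\sin\theta$ has no constant term. Consequently only even powers of $h$ occur in \eqref{eq:power}.

Take $\psi_1=8U$. For complex $|h|\le1/(32U)$ we have $\Re S_1\ge4U$ and $|S_1|\le9U$. So the right side of \eqref{eq:power} is $\log m$ times an even holomorphic function, plus another even holomorphic function. Both are $O(l(4U)^{1-l}\log U)$. Summing against \eqref{eq:gamma} yields $J_U=A_U\log m+B_U$, where $A_U$ and $B_U$ are even and holomorphic and
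\begin{equation}\label{eq:AU}
A_U(h)=\sum_{l\text{ odd}}\beta_{(l-1)/2}\,\gamma_{l,U}(h)\,h^{l-1}.
\end{equation}

A function on an interval $(0,\epsilon)$ has at most one representation $A\log(1/h)+B$ with $A,B$ holomorphic near $0$. We may therefore compute $A_{U-1}$ and $B_{U-1}$ with the same splitting point $8U$. The bounds for the differences then show that the left side of \eqref{eq:key2} is $O(U^2e^{-U/2})$. The added vertical segments contribute only $O(e^{-2U})$. This proves Proposition \ref{prop:key}.\qed

\subsection{Odd dimensions}

\begin{proof}[Proof of Theorem \ref{thm:dim}(1)]
Now $\nu$ is an integer. The integrals \eqref{eq:alpha} are polynomials in $\tau$ whose coefficients are holomorphic near $h=0$, so no truncation is needed. The $H_{jk}$ are holomorphic and bounded by $C^{j+k}$ on a fixed polydisc, and $D^0=\sum\gamma_l(h)s^l$ with $\gamma_l\ll C^l$. Only even $l$ occur. By \eqref{eq:power} with $\psi_1=R$, the last term of \eqref{eq:contour} is even and holomorphic near $h=0$.

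The powers of $s$ in $D^\pm$ are even, and $z(-\psi)^2=z(\psi)^{-2}$. Hence $D^-(\psi)=D^+(-\psi)$, and the two vertical integrals in \eqref{eq:contour} add up to
\[
\Big(\int_R^{R+i\infty}-\int_{-R}^{-R+i\infty}\Big)D^+\,d\psi .
\]
For small $h>0$ we have $|s|,|\tau|\ll1/R$ when $|\Re\psi|\le R\le|\psi|$. So this expression equals the integral of $D^+$ over the upper semicircle from $R$ to $-R$. That contour is compact and independent of $h$, and the integral over it is even and holomorphic near $h=0$. Lemma \ref{lem:near} and \eqref{eq:In} complete the proof.
\end{proof}

\section{The first coefficients}\label{sec:coef}

As $U\to\infty$, the Taylor coefficients of the truncated amplitudes at $\tau=h=0$ converge to those obtained by expanding under the integral sign in \eqref{eq:alpha}. Let $\gamma_l(h)$ be the resulting formal series. By \eqref{eq:AU},
\begin{equation}\label{eq:formal}
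\sum_ka_kh^{2k}=V_d\lambda_h\sum_{l\text{ odd}}\beta_{(l-1)/2}\,\gamma_l(h)\,h^{l-1}
\end{equation}
as formal power series.

\subsection{The first logarithm}

Put $\alpha=\alpha_\nu(0,0)=2^{\nu-1}\Gamma(d/2)/\sqrt\pi$. Then $\alpha_{\nu+1}(0,0)=d\alpha$. Let $t_j$ be the mean over the unit circle of the polynomial $\tilde T_{2j}(u,v)=T_{2j}(u,\sqrt d\,v,0,\dots,0)$.

\begin{lemma}\label{lem:Hjj}
For $j\ge2$ we have $H_{jj}(0,0)=F_0(2\alpha)^{2j}(2^jj!\,t_j)^2$.
\end{lemma}

\begin{proof}
The number $H_{jj}(0,0)$ is the mean over $\omega$ of $F_{2j}$ at
\[
(r,p,q,c)=2\alpha\,(\cos\omega,\,-\sqrt d\sin\omega,\,d\cos\omega,\,0).
\]
There the nonzero block of $M$ is $2\alpha\diag(1,\sqrt d)\,O_\omega\diag(1,\sqrt d)$, where $O_\omega$ is the rotation by $\omega$. By \eqref{eq:Fk}, $F_{2j}=F_0(2\alpha)^{2j}\,\tilde T_{2j}(O_\omega\partial)\tilde T_{2j}$. The mean of the operator is $t_j(\partial_u^2+\partial_v^2)^j$. By rotation invariance we may then replace $\tilde T_{2j}$ by $t_j(u^2+v^2)^j$. Finally, $(\partial_u^2+\partial_v^2)^j(u^2+v^2)^j=(2^jj!)^2$.
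\end{proof}

From \eqref{eq:T},
\[
\tilde T_4=\frac{u^4}8-\frac{u^2v^2}4-\frac{d\,v^4}{8(d+2)},\qquad t_2=-\frac{d-1}{32(d+2)}.
\]
The duplication formula gives $F_0(2\alpha)^4=(d-1)!^2/\pi^2$. Hence
\[
\gamma_{d-1}(0)=H_{22}(0,0)=\frac{(d-1)!^2(d-1)^2}{16\pi^2(d+2)^2}.
\]
For even $d$, the series \eqref{eq:formal} begins with $d^{-1}V_d\,\beta_{d/2-1}H_{22}(0,0)h^{d-2}$. This gives \eqref{eq:firstlog} and completes the proof of Theorem \ref{thm:dim}. For $d=2$ it gives $a_0=1/32$.

From here until the appendix, $d=2$ and $\gamma=H_{22}(0,0)=1/(256\pi^2)$.

\subsection{The constant term}

For real $\psi\in[R,\pi m/2]$ we have $h\le s\ll1/\psi$, and $|\tau|\le s(\psi)$ on the vertical line through $\psi$. The proof of Lemma \ref{lem:amp} shows that the amplitudes differ from their values at $\tau=h=0$ by $O(s)$. Therefore
\begin{equation}\label{eq:far}
\Phi S=s\sum_{j+k=4}H_{jk}(0,0)z^{j-k}+O(s^2).
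\end{equation}
Since $s$ is decreasing, integration by parts gives, for $R\le\psi_1\le\psi_2\le\pi m/2$,
\begin{equation}\label{eq:farint}
\int_{\psi_1}^{\psi_2}\Phi S\,d\psi=\gamma\log\frac{\tan(h\psi_2/2)}{\tan(h\psi_1/2)}+O\Big(\frac1{\psi_1}\Big).
\end{equation}
At $h=0$ we have $r=J_0(\psi)$. Apply Lemma \ref{lem:near} on $[0,Y]$ and \eqref{eq:farint} on $[Y,\pi m/2]$. Letting first $n$ and then $Y$ tend to infinity, we find
\begin{equation}\label{eq:b0}
b_0=\lim_{Y\to\infty}\bigg(8\pi^2\int_0^Y\Phi\Big(J_0,\sqrt2J_0',-2J_0'',-\frac{2J_0'}\psi\Big)\psi\,d\psi-\frac1{32}\log\frac Y2\bigg).
\end{equation}

\subsection{The second logarithm}

We have $F_0=\frac14$ and $T_4=\frac18X_0^4-\frac18X_0^2|X'|^2-\frac1{64}|X'|^4$. Green's formula gives $\int X_0^2|X'|^2=\frac23\int X_0^4$. Projecting onto the fourth chaos gives the same identity for the Wick products. So the integral of $F_4$ is unchanged if we replace $T_4$ by $\frac1{24}X_0^4-\frac1{64}|X'|^4$. By \eqref{eq:Fk}, this replaces $F_4$ by
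\[
F_4^\flat=\frac14\Big(\frac{r^4}{24}-\frac{p^4}{32}+\frac{3(q^4+c^4)}{512}+\frac{q^2c^2}{256}\Big).
\]
Section \ref{sec:asymp} applies without change to $\Phi-F_4+F_4^\flat$, and in this subsection we use that function in \eqref{eq:formal}.

Up to terms of degree three in $(\tau,h)$, formula \eqref{eq:alpha} gives
\[
\frac{\alpha_{1/2}(\tau,h)}{\alpha}=1-\frac{i\tau}8-\frac{h^2}{16}-\frac{9\tau^2}{128},\qquad
\frac{\alpha_{3/2}(\tau,h)}{2\alpha}=1+\frac{3i\tau}8+\frac{5h^2}{16}+\frac{15\tau^2}{128}.
\]
By \eqref{eq:waves}, each of $r,p,q,c$ is a sinusoid in $\arg z$. Use $\tau^2+h^2=s^2$, $p^2=\frac12(1-h^2/4)g^2$ and $q=2r-\tau g$. Up to terms of degree four in $(s,h)$, the squared amplitudes of $r,p,q,c$, divided by $2s/\pi$, are
\[
1-\frac{s^2}8,\qquad2\Big(1+\frac{3s^2}8\Big),\qquad4\Big(1-\frac{s^2}8\Big),\qquad4s^2 .
\]
To leading order the phases of $q$ and $c$ differ by $\pi/2$. The means of $\cos^4$ and $\cos^2\sin^2$ are $\frac38$ and $\frac18$. So, up to terms of degree six, the mean of $F_4^\flat$ is
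\[
\frac{s^2}{\pi^2}\bigg[\frac38\Big(\frac{13}{96}\Big(1-\frac{s^2}4\Big)-\frac18\Big(1+\frac{3s^2}4\Big)\Big)+\frac{s^2}{128}\bigg]
=\frac{s^2}{\pi^2}\Big(\frac1{256}-\frac{41s^2}{1024}\Big).
\]

The term $H_{33}s^2$ of $D^0$ contributes only to even $l$. For $H_{44}$ we have
\[
\tilde T_8=\frac{u^8}{384}-\frac{u^6v^2}{96}-\frac{u^4v^4}{128}-\frac{u^2v^6}{192}-\frac{5v^8}{3072}.
\]
The means of $u^8$, $u^6v^2$, $u^4v^4$ are $\frac{35}{128}$, $\frac5{128}$, $\frac3{128}$. Hence $t_4=-69/2^{17}$, and Lemma \ref{lem:Hjj} gives $H_{44}(0,0)=(207/512)^2\pi^{-4}$. Thus
\[
\gamma_1(h)=\frac1{256\pi^2}+O(h^4),\qquad\gamma_3(0)=-\frac{41}{1024\pi^2}+\Big(\frac{207}{512\pi^2}\Big)^2 .
\]
By \eqref{eq:formal},
\[
a_1=-\frac1{128}+4\pi^2\gamma_3(0)=\Big(\frac{207}{256\pi}\Big)^2-\frac{43}{256}.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

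In this section $m$ is complex, with $\Re m\ge0$ and $|m|$ large. We keep the notation $n=m-\frac12$, $\psi=m\theta$, $S=m\sin\theta$ and $z=e^{i(\psi-\pi/4)}$. In the strip $0<\Re\theta<\pi$ we take $S^{1/2}=m^{1/2}(\sin\theta)^{1/2}$ with principal branches.

\subsection{Legendre functions}

Let $Q_n$ be the Legendre function of the second kind. Let $Q_\pm(\theta)$ be the continuation to the strip of $\mp\frac i\pi Q_n(\cos\theta)$ from the part where $\pm\Im\theta>0$. We use the following classical facts \cite[Chapter III]{Erd}. The functions $Q_\pm$ solve Legendre's equation and are holomorphic in $m$ for $\Re m>-\frac12$. They satisfy
\begin{equation}\label{eq:conn}
Q_+(\theta)+Q_-(\theta)=P_n(\cos\theta),\qquad Q_+(\pi-\theta)=e^{i\pi n}Q_-(\theta),
\end{equation}
and, together with their derivatives,
\begin{equation}\label{eq:jost}
Q_\pm\sim\frac{\Gamma(m+\frac12)}{\Gamma(m+1)}\,\frac{z^{\pm1}}{\sqrt{2\pi\sin\theta}}\qquad\text{as }\Im\theta\to\pm\infty .
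\end{equation}

We also use the integral representations \cite[\S3.7]{Erd}. The integral $\int_y^\infty e^{-mt}(2\cosh t-2\cosh y)^{-1/2}dt$ equals $Q_n(\cosh y)$. The same integral with exponent $\frac12$ is a constant multiple of $\sinh y\,\frac d{dy}Q_n(\cosh y)$. It follows that, for integer $n$, the two summands of $r$ in \eqref{eq:waves} are $Q_\pm$, and those of $g$ are constant multiples of $\dot Q_\pm$. Both constants equal $-1/\lambda_h$, because $g=-\dot r/\lambda_h$ and the $\dot Q_\pm$ are linearly independent.

For a function $u$ put $\|u\|=|u|+|\dot u|$. If $u$ solves Legendre's equation, then $w=S^{1/2}u$ solves $\ddot w+w=-w/(4S^2)$. Consider a path from $\psi_0$ on which $\Im\psi$ is monotone and $\epsilon=\int|S|^{-2}|d\psi|\le1$. Let $w_0$ be the solution of $\ddot w_0+w_0=0$ with the same initial data as $w$. Variation of constants and Gronwall's inequality give
\begin{equation}\label{eq:gron}
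\|w-w_0\|\ll\epsilon\,e^{|\Im(\psi-\psi_0)|}\,\|w(\psi_0)\| .
\end{equation}

Let $\ell$ be the line $\theta=\frac\pi2+it$, $t\in\R$. Apply \eqref{eq:gron} on $\ell$, letting the initial point tend to either end. By \eqref{eq:jost} and Stirling's formula,
\begin{equation}\label{eq:online}
Q_\pm=(2\pi S)^{-1/2}z^{\pm1}\big(1+O(1/|m|)\big)\qquad\text{uniformly on }\ell .
\end{equation}
Here and below, such formulas also hold for the $\psi$-derivative, with $z^{\pm1}$ replaced by $\pm iz^{\pm1}$.

For two solutions $v,u$, let $\Phi_{j,k}[v,u]$ be the coefficient of $\xi^j\eta^k$ in $\tilde\Phi(y,-\dot y/\lambda_h,\tau,h)$, where $y=\xi v+\eta u$. Where $|S|$ is large,
\begin{equation}\label{eq:Phijk}
|\Phi_{j,k}[v,u]|\le C^{j+k}\|v\|^j\|u\|^k .
\end{equation}
By \eqref{eq:refl}, this construction commutes with the reflections $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$.

\subsection{A function with the expansion $\sum a_km^{-2k}$}

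Define
\[
\A(m)=8\pi E\int_\R\sum_{j\text{ even}}\Phi_{j,j}[Q_+,Q_-]\big(\tfrac\pi2+it\big)\cosh t\,dt .
\]
By \eqref{eq:online} and \eqref{eq:Phijk}, the $j$th summand is at most $(C/(|m|\cosh t))^j$, and $j\ge2$. So $\A$ is bounded and continuous on $\{\Re m\ge0,\ |m|\ge\mu_0\}$ for some $\mu_0$, and holomorphic in the interior. Also $\A(\bar m)=\overline{\A(m)}$.

For integer $n$ we have $\Phi_{j,j}[Q_+,Q_-]=H_{jj}s^j$, and $s=h/\cosh t$ on $\ell$. The terms of $D^0_U$ with even $j$ are exactly those with odd $l$ in \eqref{eq:gamma}. For odd $l$ we have $\int_\R(\cosh t)^{-l}dt=\pi\beta_{(l-1)/2}$. Thus \eqref{eq:Hbound} and \eqref{eq:AU} give $\A(m)=V_2\lambda_hA_U(h)+O(e^{-U/2})$ for $m\ge32U$. By \eqref{eq:tele},
\begin{equation}\label{eq:Aexp}
\A(m)\sim\sum_ka_km^{-2k}\qquad\text{as }m\to\infty\text{ through }\mathbb N+\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:jump}
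As $\mu\to+\infty$,
\[
\Im\A(i\mu)=\frac3{4\pi}e^{-2\pi\mu}\big(\log\mu+O(1)\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:growth} assuming Proposition \ref{prop:jump}]
As a function of $m^2$, $\A$ is bounded and holomorphic in the exterior of a disc, slit along the negative axis. Apply Cauchy's formula on a slit annulus and let the outer radius tend to infinity. The outer circle contributes a constant in the limit. We obtain
\[
\A(m)=\A_0(m^{-2})-\frac2\pi\int_{\mu_0}^\infty\frac{\mu\,\Im\A(i\mu)}{\mu^2+m^2}\,d\mu ,
\]
with $\A_0$ holomorphic near $0$. Comparison with \eqref{eq:Aexp} gives, for $k\ge1$,
\[
a_k=(-1)^k\frac2\pi\int_{\mu_0}^\infty\mu^{2k-1}\,\Im\A(i\mu)\,d\mu+O(C^k).
\]
The theorem follows, since $\int_0^\infty\mu^{2k-1}e^{-2\pi\mu}\log\mu\,d\mu=(2\pi)^{-2k}(2k-1)!\,(\log k+O(1))$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:jump}}

Let $m=i\mu$, $\varepsilon=e^{i\pi n}=-ie^{-\pi\mu}$ and $\rho=-\varepsilon^2=e^{-2\pi\mu}$. Put $u=P_n(\cos\theta)$ and $v=\varepsilon P_n(-\cos\theta)$. By \eqref{eq:conn},
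\[
u=Q_++Q_-,\quad v=Q_+-\rho Q_-,\qquad\text{so}\qquad Q_+=\frac{v+\rho u}{1+\rho},\quad Q_-=\frac{u-v}{1+\rho}.
\]

\emph{Step 1: expansion on $\ell$.} By \eqref{eq:online}, $\|v\|\ll\rho^{1/4}|S|^{-1/2}$ and $\|u\|\ll\rho^{-1/4}|S|^{-1/2}$ on $\ell$. So the terms $\rho u$ and $-v$ above are perturbations of relative size $\rho^{1/2}$. Expanding to first order in them and using \eqref{eq:Phijk}, we get
\[
\Phi_{j,j}[Q_+,Q_-]=\Phi_{j,j}[v,u]+(j+1)\big(\rho\,\Phi_{j-1,j+1}[v,u]-\Phi_{j+1,j-1}[v,u]\big)+O\big(\rho\,(C/|S|)^j\big).
\]
The error terms contribute $O(\rho)$ to $\A(i\mu)$.

The functions $P_n(\pm\cos\theta)$ are real for real $\theta$, and $E$ is real. For even $j$, the number $\varepsilon^j$ is real too. Hence $\Phi_{j,j}[v,u]$ is real for real $\theta$, and its contribution to $\A(i\mu)$ is real.

Next, $v(\pi-\theta)=\varepsilon u(\theta)$ and $u(\pi-\theta)=\varepsilon^{-1}v(\theta)$. Hence
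\[
\Phi_{j+1,j-1}[v,u](\pi-\theta)=-\rho\,\Phi_{j-1,j+1}[v,u](\theta),
\]
and the two first order terms contribute equally.

On $\ell$ we have $\cosh t\,dt=-im^{-2}S\,d\psi$, and $\Re\psi$ decreases as $t$ increases. We conclude that
\begin{equation}\label{eq:ImA}
\Im\A(i\mu)=16\pi\rho\,\frac E{m^2}\,\Re K+O(\rho),\qquad
K=\int\sum_{j\text{ even}}(j+1)\,\Phi_{j-1,j+1}[v,u]\,S\,d\psi .
\end{equation}
The integral is over the line $\Im\psi=\pi\mu/2$, from left to right.

\emph{Step 2: moving the contour.} Let $\mathcal W=\{0\le\Im\psi\le\pi\mu/2,\ |\psi|\ge R\}$, with $R$ a large constant. On $\mathcal W$ we have $|S|\gg R$. Along the vertical segment from a point $\psi\in\mathcal W$ to the upper boundary, $\int|S|^{-2}|d\psi|\ll1/|S(\psi)|$. This follows from $|\sin(a+ib)|^2=\sin^2a+\sinh^2b$. Applying \eqref{eq:gron} downwards from the upper boundary gives
\begin{equation}\label{eq:v}
v=(2\pi S)^{-1/2}z\,\big(1+O(\mu^{-1}+|S|^{-1})\big)\qquad\text{on }\mathcal W .
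\end{equation}

On the ray $\psi\ge R$ we have $S=\mu\sinh(\psi/\mu)$. There we apply \eqref{eq:gron} to $Q_-$, starting from $\psi=+\infty$ and using \eqref{eq:jost}. Since $u=v+(1+\rho)Q_-$, this gives
\begin{equation}\label{eq:u}
u=(2\pi S)^{-1/2}\big(z+z^{-1}+O(\mu^{-1}+S^{-1})\big)\qquad\text{for }\psi\ge R .
\end{equation}
The function $u$ is even. On $|\psi|=R$ it tends to $J_0(\psi)$, together with its derivative, as $\mu\to\infty$; this follows from \eqref{eq:mehler}, which holds for complex degree. Thus, for large $\mu$, the bound $\|u\|\ll|S|^{-1/2}e^{\Im\psi}$ holds on the lower boundary of $\mathcal W$, with a constant independent of $R$. By \eqref{eq:gron} it holds throughout $\mathcal W$.

It follows that $|\Phi_{j-1,j+1}[v,u]|\le(C/|S|)^je^{2\Im\psi}$ on $\mathcal W$. We may therefore move the contour in $K$ to the lower boundary of $\mathcal W$. The semicircle contributes $O(1)$, and so do the terms with $j\ge4$ on the two rays.

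\emph{Step 3: the term $j=2$.} For $\psi\ge R$, \eqref{eq:v} and \eqref{eq:u} give
\[
\Phi_{1,3}[v,u]\,S=\frac1S\Big(\sum_{a+b=4}a\,H_{ab}(0,0)z^{a-b}+O(\mu^{-1}+S^{-1})\Big).
\]
Continuing through $\mathcal W$, we have $S(-\psi)=e^{i\pi}S(\psi)$. So the leading term of $v(-\psi)$ is $-(2\pi S(\psi))^{-1/2}z(\psi)^{-1}$. Hence the value of $\Phi_{1,3}[v,u]S$ at $-\psi$ is given by the same formula, with the factor $a$ replaced by $b$.

The oscillating terms and the errors have bounded integrals. On each ray the remaining term is $2\gamma/S$, and $\int_R^\infty d\psi/S=\log\mu+O(1)$. Thus $K=3\cdot4\gamma\log\mu+O(1)$. Since $16\pi\cdot12\gamma=3/(4\pi)$, the proposition follows from \eqref{eq:ImA}.\qed

\section{Proofs of Theorem \ref{thm:lin} and Corollary \ref{cor:lin}}\label{sec:lin}

\subsection{Proof of Theorem \ref{thm:lin}}

By \eqref{eq:KR} and the Funk--Hecke formula,
\[
\var\Z^\varphi(f_n)=\sum_L\Lambda_n(L)\|\varphi_L\|_2^2,\qquad
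\Lambda_n(L)=\pi E\int_0^\pi(F_2+\Phi)P_L(\cos\theta)\sin\theta\,d\theta .
\]
By symmetry $\Lambda_n(L)=0$ for odd $L$. For even $L$, let $\Lambda_n'(L)$ and $\Lambda_n''(L)$ be the contributions of $F_2$ and $\Phi$.

By \eqref{eq:F2},
\[
\Lambda_n'(L)=\frac{\pi L^2(L+1)^2}{32E}\int_{-1}^1P_n^2P_L\,dt .
\]
The integral vanishes for $L>2n$. For $L=2k\le2n$, Adams' formula \cite[\S6.8]{AAR} gives
\[
\int_{-1}^1P_n^2P_{2k}\,dt=\frac2{2n+2k+1}\,\frac{\beta_k^2\,\beta_{n-k}}{\beta_{n+k}}.
\]
Recall that $\beta_k=(\pi k)^{-1/2}(1+O(1/k))$. For $L<n$ we get $\Lambda_n'(L)\ll(L/n)^3$. For $0\le j\le n/2$ we get
\[
\Lambda_n'(2n-2j)=\sqrt{\frac{\pi n}8}\,\beta_j\Big(1+O\Big(\frac{j+1}n\Big)\Big)=\sqrt{\frac{\pi n}8}\,\beta_j+O(1).
\]
So $F_2$ contributes $\res_n(\varphi)+O(\|\varphi\|_2^2)$ to the variance. For fixed $\varphi$, the error tends to zero by dominated convergence.

The other contribution is
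\[
\Lambda_n''(L)=2\pi\Big(1-\frac{h^2}4\Big)\int_0^{\pi m/2}\Phi S\,P_L(\cos h\psi)\,d\psi .
\]
Put $\psi_*=\max(R,m/(L+1))$. The interval $[0,R]$ contributes $O(1)$ by Lemma \ref{lem:near}. For $\psi\ge R$ we have $\Phi S\ll1/\psi$. On $[\psi_*,\pi m/2]$ we use the bound \cite[Theorem 7.3.3]{Sz}
\begin{equation}\label{eq:bern}
P_L(\cos\theta)\ll((L+1)\theta)^{-1/2}\qquad(0<\theta\le\pi/2),
\end{equation}
which shows that this interval contributes $O(1)$. On $[R,\psi_*]$ we use $P_L(\cos\theta)=1+O(L^2\theta^2)$ and \eqref{eq:farint}. Altogether
\[
\Lambda_n''(L)=2\pi\gamma\log_+\frac n{L+1}+O(1)
\]
uniformly in $L$. Since $2\pi\gamma=1/(128\pi)$, this proves \eqref{eq:lin}.

Now fix an even $L$. By Lemma \ref{lem:near}, \eqref{eq:far} and the Riemann--Lebesgue lemma,
\[
\Lambda''_n(0)-\Lambda''_n(L)\longrightarrow2\pi\gamma\int_0^{\pi/2}\frac{1-P_L(\cos\theta)}{\sin\theta}\,d\theta
=\pi\gamma\int_{-1}^1\frac{1-P_L(t)}{1-t}\,dt=2\pi\gamma\sum_{i=1}^L\frac1i .
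\]
The last equality follows from the Christoffel--Darboux identity $i(P_{i-1}-P_i)=(1-t)\sum_{k<i}(2k+1)P_k$. The left side is $O(\log(L+2))$ uniformly in $n$. Also $4\pi\Lambda_n''(0)=\var\Z(f_n)=\frac1{32}\log n+b_0+o(1)$. Dominated convergence gives \eqref{eq:lin2}.\qed

\subsection{Proof of Corollary \ref{cor:lin}: the asymptotics}

The formula in (1) follows from \eqref{eq:lin} by dominated convergence. Since $\sum_{j\le N}\beta_j\ll\sqrt N$,
\[
\sum_{N\le n<2N}\res_n(\varphi)\ll N\sum_{L\ge N}\|\varphi_L\|_2^2=o(N).
\]
This gives the statement about density.

Let $\mathcal M_\epsilon$ be the operator of averaging over circles of radius $\epsilon$. It multiplies $\varphi_L$ by $P_L(\cos\epsilon)$. By \eqref{eq:bern}, if $\epsilon=C/n$ with $C$ large, then
\[
\sum_{L\ge n}\|\varphi_L\|_2^2\le4\|\varphi-\mathcal M_\epsilon\varphi\|_2^2 .
\]
The right side is $O(n^{-2\delta})$ in case (2) and $O(n^{-\delta})$ in case (3). So \eqref{eq:lin2} applies, and $\res_n(\varphi)$ is $O(n^{1/2-2\delta})$ and $O(n^{1/2-\delta})$ respectively. Finally, the even part of the indicator of $\Omega$ has squared norm $\frac12(|\Omega|+|\Omega\cap(-\Omega)|)$.

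\subsection{Proof of Corollary \ref{cor:lin}: the examples}

By \eqref{eq:lin}, for large even $L$ we have
\begin{equation}\label{eq:lower}
\var\Z^\varphi(f_{L/2})\ge\tfrac14\sqrt{\pi L}\,\|\varphi_L\|_2^2-O(\|\varphi\|_2^2).
\end{equation}

For (2), let $\theta$ be the colatitude and take $\varphi=\sum_{j\ge1}2^{-\delta j}\cos(2^j\theta)$. This Weierstrass function is H\"older continuous of exponent $\delta$. Let $L=2^j$, and integrate each term against $P_L(\cos\theta)\sin\theta$. The lower frequencies give zero. The function $\cos L\theta$ gives $1/((2L+1)\beta_L)\gg L^{-1/2}$. A frequency $L'\ge2L$ gives $O(L'^{-2})$, because $P_L(\cos\theta)$ is a convex combination of the $\cos k\theta$ with $k\le L$. Hence $\|\varphi_L\|_2\gg L^{-\delta}$ for large $j$, and \eqref{eq:lower} proves the claim.

For (3), let $t$ be the latitude and $\omega$ the longitude. Take a rapidly increasing sequence of large even integers $L_j$. Let $\mathcal I_j\subset[2^{-j},2^{1-j}]$ be the longest interval whose endpoints are zeros of $\cos((L_j+\frac12)t)$. Put $b(t)=L_j^{-\delta}\cos((L_j+\frac12)t)$ on $\mathcal I_j$, and $b(t)=0$ outside these intervals. Then $b$ is H\"older continuous of exponent $\delta$. So the Jordan domain
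\[
\Omega=\{0<t<1,\ -1<\omega<b(t)\}
\]
satisfies the condition on the boundary.

Let $L=L_j$, and let $k$ be even with $2\le k\le L^\delta$. The normalized real harmonic of degree $L$ and order $k$ is
\[
Y_k=N_k(\cos t)^{-1/2}u_k(t)\cos k\omega,\qquad N_k^2=\frac{2L+1}{2\pi}\beta_{(L+k)/2}\,\beta_{(L-k)/2}\gg1,
\]
where $N_k>0$ and
\[
u_k''+\Big((L+\tfrac12)^2-\frac{k^2-1/4}{\cos^2t}\Big)u_k=0,\qquad u_k(0)=1,\quad u_k'(0)=0 .
\]
Since $k^2\le L$, variation of constants gives $u_k(t)=\cos((L+\frac12)t)+O(k^2/L)$ on $[0,1]$. Therefore
\[
\frac1{N_k}\int_\Omega Y_k=\int_0^1\sqrt{\cos t}\,\cos\big((L+\tfrac12)t\big)\,\frac{\sin(kb(t))+\sin k}k\,dt+O(L^{\delta-1}).
\]

The term $\sin k$ and the intervals $\mathcal I_i$ with $i<j$ contribute $O(C_j/L)$, by integration by parts. Here $C_j$ depends only on $L_1,\dots,L_{j-1}$. The intervals with $i>j$ contribute $O(L_{j+1}^{-\delta})$. On $\mathcal I_j$ we have $|kb|\le1$, so the term with $\sin(kb)$ is $\gg L^{-\delta}\cos^2((L+\frac12)t)$.

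As $\delta<\frac12$, we get $\int_\Omega Y_k\gg2^{-j}L^{-\delta}$, provided that the $L_j$ grow fast enough. We may also require $4^j\le\log L_j$. Summing the squares over $k$ shows that the indicator $\varphi$ of $\Omega$ satisfies $\|\varphi_L\|_2^2\gg L^{-\delta}/\log L$. Now \eqref{eq:lower} completes the proof.\qed

\appendix

\section{The conditional covariance matrix}\label{app}

Consider $(X(x)\pm X(y))/\sqrt2$. The sum of the values is correlated only with the difference of the first gradient components, and the difference of the values only with their sum. Condition on $X_0(x)=X_0(y)=0$. The vectors $\zeta_\pm=(X'(x)\pm X'(y))/\sqrt2$ are then independent and centred. Their covariance matrices are $\diag(v_1,v_3,\dots,v_3)$ and $\diag(v_2,v_4,\dots,v_4)$, where
\[
v_1=1+q-\frac{p^2}{1-r},\qquad v_2=1-q-\frac{p^2}{1+r},\qquad v_3=1+c,\qquad v_4=1-c .
\]
Thus
\[
F=\frac{G(v_1,v_2,v_3,v_4)}{2\pi\sqrt{1-r^2}},\qquad G=\tfrac12\,\E\big[|\zeta_++\zeta_-|\,|\zeta_+-\zeta_-|\big].
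\]

Writing $G$ as an integral against the Gaussian density shows that it is holomorphic where all $\Re v_i>0$. If all $|\arg v_i|\le\pi/3$, then $\Re(1/v_i)\ge1/(2|v_i|)$, and so
\begin{equation}\label{eq:G}
|G(v)|\le2^dG(2|v_1|,\dots,2|v_4|)\ll\max_i|v_i| .
\end{equation}
Exchanging a coordinate of $\zeta_+$ with the same coordinate of $\zeta_-$ does not change $|\zeta_+\pm\zeta_-|$. Hence $G$ is symmetric in $v_1,v_2$, and also in $v_3,v_4$. This proves the properties of $F$ stated in Section \ref{sec:KR}.

\begin{proof}[Proof of Lemma \ref{lem:near}]
Define $r(\psi,h)$ by \eqref{eq:mehler}, and put $p^2=\dot r^2/\lambda_h$, $q=-\ddot r/\lambda_h$ and $c=-\dot r/(\lambda_hS)$. Write
\[
r=1-\frac{\ell_2}{2}\psi^2+\frac{\ell_4}{24}\psi^4-\frac{\ell_6}{720}\psi^6+\cdots .
\]
The coefficients are holomorphic in $h$. We have $\ell_2=\lambda_h$ for $h=1/(n+\nu)$, and hence identically. Taylor expansion at $\psi=0$ gives
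\begin{gather*}
v_1=\frac{\ell_2\ell_6-\ell_4^2}{72\,\ell_2^2}\,\psi^4+O(\psi^6),\qquad
v_2=\frac{\ell_4-\ell_2^2}{2\ell_2}\,\psi^2+O(\psi^4),\\
v_3=2+O(\psi^2),\qquad v_4=\frac{\ell_4}{6\ell_2}\,\psi^2+O(\psi^4).
\end{gather*}

At $h=0$ we have $r=\int\cos(\psi t)\,d\varpi(t)$, where $d\varpi=\kappa_\nu(1-t^2)^{\nu-1}dt$ is a probability measure on $[-1,1]$. The $\ell_k$ are then its moments, so the leading coefficients above are positive by the strict Cauchy--Schwarz inequality.

Still at $h=0$, let $\psi>0$. Then $|r|<1$. Also $|c|<1$, since $c$ is a weighted average of $\sin(\psi t)/(\psi t)$. The number $\frac14\ell_2(1-r)v_1$ is the Gram determinant of $\sin(\psi t/2)$ and $t\cos(\psi t/2)$ in $L^2(\varpi)$. Likewise $\frac14\ell_2(1+r)v_2$ is the Gram determinant of $\cos(\psi t/2)$ and $t\sin(\psi t/2)$. Both pairs are linearly independent, so $v_1,v_2>0$.

Thus each of the six functions $1\pm r,v_1,\dots,v_4$ has the form $\psi^kw(\psi,h)$. Here $w$ is holomorphic near $[0,R]\times\{0\}$, even in $h$, and positive on $[0,R]\times\{0\}$. For small complex $h$, all six functions therefore have arguments in $[-\pi/3,\pi/3]$, uniformly for $0<\psi\le R$. By \eqref{eq:G}, $F$ is even and holomorphic in $h$, and $F\ll1/\psi$. The polynomial terms $F_0$ and $F_2$ are bounded, even and holomorphic. Since $S^{d-1}\ll\psi$ on $(0,R]$, the lemma follows.
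\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, \emph{Special functions}, Cambridge University Press, 1999.

\bibitem{AW} J.-M. Aza\"is and M. Wschebor, \emph{Level sets and extrema of random processes and fields}, Wiley, 2009.

\bibitem{BW} C. M. Bender and T. T. Wu, \emph{Anharmonic oscillator. II. A study of perturbation theory in large order}, Phys. Rev. D 7 (1973), 1620--1636.

\bibitem{Berard} P. B\'erard, \emph{Volume des ensembles nodaux des fonctions propres du laplacien}, S\'eminaire Bony--Sj\"ostrand--Meyer 1984--1985, Exp. 14, \'Ecole Polytechnique, 1985.

\bibitem{Berry} M. V. Berry, \emph{Statistics of nodal lines and points in chaotic quantum billiards: perimeter corrections, fluctuations, curvature}, J. Phys. A 35 (2002), 3025--3038.

\bibitem{DF} H. Donnelly and C. Fefferman, \emph{Nodal sets of eigenfunctions on Riemannian manifolds}, Invent. Math. 93 (1988), 161--183.

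\bibitem{Erd} A. Erd\'elyi, W. Magnus, F. Oberhettinger and F. G. Tricomi, \emph{Higher transcendental functions}, Vol. I, McGraw-Hill, 1953.

\bibitem{Gass} L. Gass, \emph{Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points}, arXiv:2501.07356.

\bibitem{MPRW} D. Marinucci, G. Peccati, M. Rossi and I. Wigman, \emph{Non-universality of nodal length distribution for arithmetic random waves}, Geom. Funct. Anal. 26 (2016), 926--960.

\bibitem{MRT} D. Marinucci, M. Rossi and A. P. Todino, \emph{Laguerre expansion for nodal volumes and applications}, arXiv:2312.09962.

\bibitem{MRW} D. Marinucci, M. Rossi and I. Wigman, \emph{The asymptotic equivalence of the sample trispectrum and the nodal length for random spherical harmonics}, Ann. Inst. Henri Poincar\'e Probab. Stat. 56 (2020), 374--390.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, https://dlmf.nist.gov.

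\bibitem{NPR} I. Nourdin, G. Peccati and M. Rossi, \emph{Nodal statistics of planar random waves}, Comm. Math. Phys. 369 (2019), 99--151.

\bibitem{ST} M. Stecconi and A. P. Todino, \emph{Statistics on Yau's conjecture: variance asymptotics}, arXiv:2607.09946.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, American Mathematical Society, 1975.

\bibitem{Tod} A. P. Todino, \emph{Nodal lengths in shrinking domains for random eigenfunctions on $S^2$}, Bernoulli 26 (2020), 3081--3110.

\bibitem{W1} I. Wigman, \emph{On the distribution of the nodal sets of random spherical harmonics}, J. Math. Phys. 50 (2009), 013521.

\bibitem{W2} I. Wigman, \emph{Fluctuations of the nodal length of random spherical harmonics}, Comm. Math. Phys. 298 (2010), 787--831; corrected version, arXiv:0907.1648.

\end{thebibliography}

\end{document}
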